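\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{question}{Question}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{mainthrm}{Theorem}
\renewcommand{\themainthrm}{\Alph{mainthrm}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\Scal}{\mathcal{S}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
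\title{Rigidity of $\operatorname{SL}(3,\mathbb{C})$-Traces of Words \\ Via Degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the degeneration of trace functions of a free group along a free splitting. We prove that a word with one non-singular exponent is determined up to conjugacy by its $\operatorname{SL}(3,\mathbb{C})$-trace, and deduce that no word in Horowitz's family of $\operatorname{SL}(2,\mathbb{C})$-trace equivalent words has an $\operatorname{SL}(3,\mathbb{C})$-companion.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $F$ be a free group of finite rank at least $2$. Two elements $w, w' \in F$ are \textit{$\SL_n$-trace equivalent} if $\tr\rho(w) = \tr\rho(w')$ for every representation $\rho : F \to \SL(n,\C)$. Horowitz \cite{Horowitz} constructed arbitrarily large families of pairwise non-conjugate $\SL_2$-trace equivalent words. We will be concerned with the next case $n = 3$ of a folklore question, studied by Lawton--Louder--McReynolds \cite{LLM} and recalled recently by Kapovich \cite[Problem 10.9]{Kapovich}.

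\begin{question}
Are any two $\SL_3$-trace equivalent elements of $F$ conjugate?
\end{question}

\subsection*{Main Results}

Call $w \in F$ \textit{rigid} if every element $\SL_3$-trace equivalent to $w$ is conjugate to $w$. Let $b$ be a member of a free basis and write $F = A * \langle b \rangle$. Consider a word
\begin{equation}\label{normalform}
w = b^{k} a_1 b^{k_1} a_2 \cdots b^{k_{n-1}} a_n, \qquad a_i \in A \setminus \{1\}, \quad k, k_i \in \Z \setminus \{0\}.
\end{equation}
We say that the exponent $k$ is \textit{non-singular} if distinct elements of the set $\{0, \pm k_1, \ldots, \pm k_{n-1}\}$ are incongruent modulo $k$. This holds for instance when $|k| > 2|k_i|$ for all $i$. No condition is placed on $n$, on the $a_i$, or on the order and the multiplicities of the $k_i$.

\begin{mainthrm}\label{theoremA}
A word with a non-singular exponent is rigid.
\end{mainthrm}

The words of Horowitz \cite[Example 8.2]{Horowitz} are defined in $F = \langle a, b\rangle$ by $w_0 = a$ and
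\begin{equation}\label{horowitzwords}
w_m(\epsilon_1, \ldots, \epsilon_m) = w_{m-1}^{-\epsilon_m}\, b^{2m}\, w_{m-1}^{\epsilon_m}\, b^{2m-1}\, w_{m-1}^{-\epsilon_m}\, b^{2m}\, w_{m-1}^{\epsilon_m}, \qquad \epsilon_i = \pm 1.
\end{equation}
For fixed $m$ these $2^m$ words are $\SL_2$-trace equivalent and pairwise non-conjugate. Lawton--Louder--McReynolds \cite[Section 4]{LLM} distinguished a first pair of them in $\SL_3$, and gave reasons why the others are unlikely to be $\SL_3$-trace equivalent. We prove this in a stronger form.

\begin{mainthrm}\label{theoremB}
For $m \geq 1$, each word $w_m(\epsilon_1, \ldots, \epsilon_m)$ is rigid. In particular, no two of them are $\SL_n$-trace equivalent for any $n \geq 3$.
\end{mainthrm}

The starting point is a statement about all words. If $F = A * B$, an element that is not conjugate into a factor has a conjugate $u_0 u_1 \cdots u_{2n-1}$ with the $u_i$ alternately in $B \setminus \{1\}$ and $A \setminus \{1\}$. The $u_i$ are unique up to cyclic rotation and are called its \textit{syllables}.

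\begin{mainthrm}\label{theoremC}
Let $F = A * B$ and let $w, w'$ be $\SL_3$-trace equivalent. If $w$ is not conjugate into a factor then neither is $w'$, and $w, w'$ have the same syllables counted with multiplicity.
\end{mainthrm}

These results fall short of answering the Question. A non-singular exponent occurs only once, and for a word all of whose syllables are repeated we prove nothing beyond Theorem \ref{theoremC}.

Here is the plan of the proof of Theorem \ref{theoremA}. We move the factors $A$ and $\langle b \rangle$ away from each other by a matrix depending on a parameter $\eps$. The leading coefficient of the trace is then a product over the syllables, and it forgets their order. To recover the order we let $b$ tend to an element of order $|k|$, which affects only the factor coming from $b^k$. The zero of the trace near this point records the syllable at distance $r$ from $b^k$ in the $r$-th further power of $\eps$. The difficulty is that a change on the right of $b^k$ may cancel a change on the left, as it must for $\SL_2$. For $\SL_3$ the two contributions are compared by a product of cubes. We show that a cancellation would force two consecutive integers to be even.

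\subsection*{Trace equivalence and length spectra}

Randol \cite{Randol} used Horowitz's words to prove that the length spectrum of a hyperbolic surface has unbounded multiplicity; see Anderson \cite{Anderson} for a survey. Horowitz \cite{Horowitz} and Southcott \cite{Southcott} showed that $\SL_2$-trace equivalent words have essentially the same syllables, although $\SL_2$ does not see the signs of the exponents. Theorem \ref{theoremC} is the signed counterpart. In rank two, Bishop--Leskovec--Reid \cite{BLR} obtained the equality of exponents for $\SL_3$ outside a symmetric special case.

Ginzburg--Rudnick \cite{GR} proposed that a word has no unexpected $\SL_2$-companion when its whole vector of exponents satisfies a non-singularity condition. We borrow their term, but our condition is different and concerns a single exponent. By Theorem \ref{theoremB}, such a condition cannot suffice for $\SL_2$. Elements without $\SL_2$-companions are also used by Aougab--Lahn--Loving--Miller \cite{ALLM}. In higher dimension, every element is separated from all other conjugacy classes by a trace of some dimension \cite{LLM}, but that dimension grows with the element.

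\subsection*{Degenerations of representations}

Conjugating one factor of a free product by a matrix with a transcendental parameter is a classical device \cite{Shalen}. It describes an ideal point of the character variety in the sense of Culler--Shalen \cite{CS}. Section \ref{Section2} contains the usual estimates for products of strongly contracting matrices, in the form we need. The new ingredients are the rescaling near a representation with torsion and the parity argument, both in Section \ref{Section4}.

\subsection*{Outline of the paper}

In Section \ref{Section2} we set up the degeneration and compare two products of matrices that begin in the same way. In Section \ref{Section3} we factor the leading coefficient and prove Theorem \ref{theoremC}. In Section \ref{Section4} we prove Theorem \ref{theoremA}. In Section \ref{Section5} we deduce Theorem \ref{theoremB} and give applications to reverse words and finite quotients.

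\section{Degeneration of trace functions}\label{Section2}

\subsection{Representations of a free product}

Throughout, $R$ is $\C[[\eps]]$ or $\C[z][[\eps]]$, and a bar denotes reduction modulo $\eps$. We write $O(\eps^j)$ for a quantity with entries in $\eps^j R$, and $\eb_1, \eb_2, \eb_3$ for the standard basis. Put
\[
P = \begin{pmatrix} 0&0&1\\0&1&0\\1&0&0 \end{pmatrix}, \qquad D = \diag(1, \eps, \eps^2), \qquad E = \eps^{-1} D P .
\]
Note that $E^2 = I$.

Let $F = A * B$ and choose representations of $A$ and of $B$ in $\SL_3(R)$, both denoted by $\gamma$. Define $\rho : F \to \SL_3(R[\eps^{-1}])$ by $\rho(u) = \gamma(u)$ for $u \in B$ and $\rho(u) = E\gamma(u)E$ for $u \in A$. If $w = u_0 \cdots u_{2n-1}$ with $u_0 \in B$, then
\begin{equation}\label{traceformula}
\tr\rho(w) = \tr\big(\gamma(u_0) E \gamma(u_1) E \cdots \gamma(u_{2n-1}) E\big).
\end{equation}

\begin{remark}
The scheme of representations of $F$ in $\SL_3$ is reduced. Hence $\SL_3$-trace equivalent words have the same trace over every commutative $\C$-algebra, and in particular under $\rho$.
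\end{remark}

\begin{definition}
For $\gamma \in \SL_3(R)$ with $\bar\gamma \in \SL(3,\C)$, put
\[
f(\gamma) = \bar\gamma_{31}, \qquad x(\gamma) = \bar\gamma_{21}/\bar\gamma_{31}, \qquad y(\gamma) = \bar\gamma_{32}/\bar\gamma_{31},
\]
the last two being defined when $f(\gamma) \neq 0$. We call $\gamma$ \textbf{transverse} if $f(\gamma) f(\gamma^{-1}) \neq 0$. For a syllable $u$ we abbreviate $f(\gamma(u))$ to $f(u)$, and similarly for $x$ and $y$.
\end{definition}

The matrix $P\bar\gamma$ has $(1,1)$-entry $f(\gamma)$, upper left $2 \times 2$ minor $-f(\gamma^{-1})$ and determinant $-1$. For $N \geq 1$ put
\[
Q(\gamma_1, \ldots, \gamma_{N-1}) = D\, (P\gamma_1)\, D \cdots D\, (P\gamma_{N-1})\, D,
\]
so that
\begin{equation}\label{chain}
E \gamma_1 E \cdots E \gamma_{N-1} E = \eps^{-N} Q(\gamma_1, \ldots, \gamma_{N-1})\, P .
\end{equation}

\subsection{Products of transverse matrices}

\begin{lemma}\label{Gauss}
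Let $\gamma_1, \ldots, \gamma_{N-1}$ be transverse and $Q = Q(\gamma_1, \ldots, \gamma_{N-1})$. Then
\[
Q = L \cdot \diag(h_1, \eps^N h_2, \eps^{2N} h_3) \cdot U,
\]
where $L$ is lower unitriangular, $U$ is upper unitriangular, $\bar L = \bar U = I$, and the $h_i \in R^\times$ satisfy
\[
\bar h_1 = \prod_i f(\gamma_i), \qquad \bar h_2 = \prod_i \frac{-f(\gamma_i^{-1})}{f(\gamma_i)}, \qquad h_1h_2h_3 = (-1)^{N-1}.
\]
\end{lemma}

\begin{proof}
Modulo $\eps$, the matrices $D$ and $\eps^{-1}\Lambda^2 D$ are the coordinate projections onto $\eb_1$ and $\eb_1 \wedge \eb_2$. So $Q$ and $\eps^{-N}\Lambda^2 Q$ reduce to these projections multiplied by $\prod f(\gamma_i)$ and by $\prod (-f(\gamma_i^{-1}))$. Also $\det Q = (-1)^{N-1}\eps^{3N}$. The claims follow by writing the factors of the Gauss decomposition as ratios of minors.
\end{proof}

We call $\xi = L\eb_1 = Q\eb_1/Q_{11}$ the \textbf{leading column} of $Q$, and $\varphi = \eb_1^T U = \eb_1^T Q/Q_{11}$ its \textbf{leading row}. For any matrix $M$ over $R$ we have
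\begin{equation}\label{rankone}
\tr(MQ) = h_1\, \varphi M \xi + O(\eps^N).
\end{equation}

\begin{lemma}\label{Discrepancy}
Let $(\gamma_i)_{i=1}^{N-1}$ and $(\gamma_i')_{i=1}^{N-1}$ be sequences of transverse matrices, with leading columns $\xi, \xi'$ and leading rows $\varphi, \varphi'$.
\begin{enumerate}
\item If $\gamma_i = \gamma_i'$ for $i < r$ and $x(\gamma_r) \neq x(\gamma_r')$, then $\xi - \xi' = c\,\eps^r \eb_2 + O(\eps^{r+1})$ for some $c \in \C^\times$.
\item If $\gamma_{N-i} = \gamma_{N-i}'$ for $i < s$ and $y(\gamma_{N-s}) \neq y(\gamma_{N-s}')$, then $\varphi - \varphi' = c\,\eps^s \eb_2^T + O(\eps^{s+1})$ for some $c \in \C^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the vectors $\eta \in R^3$ with $\eta_1 = 1$ and $\bar\eta = \eb_1$. For $\gamma$ transverse and $M = P\gamma$, the map $\Phi_\gamma(\eta) = DM\eta/(M\eta)_1$ preserves this set, and $\xi = \Phi_{\gamma_1} \circ \cdots \circ \Phi_{\gamma_{N-1}}(\eb_1)$. We have
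\[
\Phi_\gamma(\eta) = \eb_1 + \eps\, x(\gamma)\, \eb_2 + O(\eps^2).
\]
So after applying $\Phi_{\gamma_r}$ and $\Phi_{\gamma_r'}$, the two vectors differ by $c\,\eps\,\eb_2 + O(\eps^2)$ with $c \neq 0$. If $\eta - \eta' = c\,\eps^j \eb_2 + O(\eps^{j+1})$ with $j \geq 1$, then
\[
\Phi_\gamma(\eta) - \Phi_\gamma(\eta') = c\, \frac{\bar M_{11}\bar M_{22} - \bar M_{12}\bar M_{21}}{\bar M_{11}^2}\, \eps^{j+1} \eb_2 + O(\eps^{j+2}),
\]
and the fraction is nonzero by transversality. Applying this $r-1$ times proves (1). The same argument for the transposed product proves (2), since $\bar M_{12}/\bar M_{11} = y(\gamma)$.
\end{proof}

\section{Syllables of trace equivalent words}\label{Section3}

\subsection{Veronese representations}

Let $\Gamma$ be a nontrivial free group of finite rank. Fix a Schottky representation $\sigma : \Gamma \to \SL(2,\R)$, so that every nontrivial element is hyperbolic, and let $\alpha = \Sym^2\sigma$.

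\begin{definition}
For $g \in \SL(3,\C)$, the \textbf{Veronese representation with frame $g$} is $\gamma(u) = g^{-1}\alpha(u)g$.
\end{definition}

Let $v, v'$ be the first two columns of $g$ and let $\ell = (v \times v')^T$ be the last row of $g^{-1}$. For any representation $\alpha$, conjugated by $g$ in this way, expanding the determinants in the frame $g$ gives
\begin{equation}\label{determinants}
\begin{gathered}
f(u) = \ell\, \alpha(u) v = \det\big(v, v', \alpha(u)v\big), \\
x(u) - x(u') = \frac{\det\big(v, \alpha(u)v, \alpha(u')v\big)}{f(u)f(u')}, \qquad
y(u) - y(u') = -\frac{\det\big(\ell;\, \ell\alpha(u);\, \ell\alpha(u')\big)}{f(u)f(u')}.
\end{gathered}
\end{equation}
Here semicolons separate the rows of a matrix.

\begin{lemma}\label{Veronese}
For the Veronese representation the following hold.
\begin{enumerate}
\item The polynomials $f(u) \in \C[v, v']$ with $u \neq 1$ are irreducible and pairwise non-proportional.
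\item If $1, u, u'$ are distinct, then $x(u) \neq x(u')$ and $y(u) \neq y(u')$ for general $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1, u, u'$ be distinct and let $v$ be a general point of the invariant conic. Then $v, \alpha(u)v, \alpha(u')v$ are three distinct points of a smooth conic, so they are linearly independent. Since $\alpha$ is self-dual, the same holds for a suitable covector. By (\ref{determinants}) this proves (2).

The polynomial $f(u)$ is linear in $v'$ with coefficient vector $\alpha(u)v \times v$. As $\alpha(u)$ has three distinct eigenvalues, this vector vanishes only on three lines of $\C^3$. Its entries therefore have no common factor, and $f(u)$ is irreducible. If $f(u)$ and $f(u')$ were proportional, then $v, \alpha(u)v, \alpha(u')v$ would be dependent for all $v$, which we have excluded.
\end{proof}

\subsection{The leading coefficient}

\begin{proof}[Proof of Theorem \ref{theoremC}]
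Use Veronese representations of $A$ and $B$ with independent frames. By (\ref{traceformula}),
\[
\tr\rho(w) = \eps^{-2n}\Big(\prod_{i=0}^{2n-1} f(u_i) + O(\eps)\Big).
\]
The trace of an element conjugate into a factor does not depend on $\eps$. So $w'$ is not such an element, it has $2n$ syllables $u_i'$, and $\prod f(u_i) = \prod f(u_i')$ as polynomials in the first two columns of the two frames. The syllables in $A$ and in $B$ involve disjoint sets of variables. The result follows from Lemma \ref{Veronese}(1) and unique factorization.
\end{proof}

\section{Rigidity of words with a non-singular exponent}\label{Section4}

In this section $B = \langle b \rangle$ and $w$ is the word (\ref{normalform}) with $k$ non-singular. If $n = 1$ then $w$ is rigid by Theorem \ref{theoremC}, so we assume $n \geq 2$. Write $w = u_0 u_1 \cdots u_{2n-1}$ with $u_0 = b^k$ and indices modulo $2n$. Thus $u_i \in B$ exactly when $i$ is even. Put
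\[
\Scal = \{ u_i^{\pm 1} : i \not\equiv 0 \}.
\]

\subsection{A representation with torsion}

Let $\zeta$ be a primitive $|k|$-th root of unity and $\beta = \diag(\zeta, 1, \zeta^{-1})$. For $g_A, g_B \in \SL(3,\C)$, let $\bar\gamma$ be the Veronese representation with frame $g_A$ on $A$, and put
\[
\bar\gamma(b) = g_B^{-1}\beta g_B .
\]
From now on $f, x, y$ refer to these representations and are regarded as functions of $(g_A, g_B)$.

Let $v$ be the first column of $g_B$, let $\ell$ be the last row of $g_B^{-1}$, and set $d_i = \ell_i v_i$. Then $d_1 + d_2 + d_3 = 0$, and the ratio $d_1/d_3$ is a nonconstant function of $g_B$. By (\ref{determinants}),
\begin{equation}\label{torsionf}
f(b^j) = (\zeta^j - 1)(d_1 - \zeta^{-j}d_3),
\end{equation}
\begin{equation}\label{torsionxy}
x(b^j) - x(b^{j'}) = \frac{c_{jj'}\, v_1v_2v_3}{f(b^j)f(b^{j'})}, \qquad y(b^j) - y(b^{j'}) = -\frac{c_{jj'}\, \ell_1\ell_2\ell_3}{f(b^j)f(b^{j'})},
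\end{equation}
where $c_{jj'}$ is the determinant of $(1,1,1)$, $(\zeta^j, 1, \zeta^{-j})$ and $(\zeta^{j'}, 1, \zeta^{-j'})$. These points lie on a smooth conic, so $c_{jj'} \neq 0$ whenever $0, j, j'$ are incongruent modulo $k$.

We will deform $b$ in the direction
\[
X = g_B^{-1}\diag(d_2 - d_3,\ d_3 - d_1,\ d_1 - d_2)\, g_B .
\]
This matrix is traceless, commutes with $\bar\gamma(b)$, and satisfies $X_{31} = 0$.

\begin{lemma}\label{Direction}
If $d_1d_2d_3 \neq 0$, then $X_{21}X_{32} \neq 0$ and
\[
\frac{X_{32}}{X_{21}} = -\frac{\ell_1\ell_2\ell_3}{v_1v_2v_3}.
\]
\end{lemma}

\begin{proof}
The Vandermonde determinant of the eigenvalues of $X$ is $V = \pm 27\, d_1d_2d_3 \neq 0$. Compute $\det(\eb_1, X\eb_1, X^2\eb_1)$ and $\det(\eb_3^TX^2;\, \eb_3^TX;\, \eb_3^T)$, first directly using $X_{31} = 0$ and then in the eigenbasis. We obtain
\[
X_{21}^2X_{32} = v_1v_2v_3\, V, \qquad X_{21}X_{32}^2 = -\ell_1\ell_2\ell_3\, V. \qedhere
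\]
\end{proof}

\subsection{The parity argument}

For $1 \leq t \leq n$, let $\bar h_1, \bar h_2, \bar h_3$ be the quantities of Lemma \ref{Gauss} for the sequence $\bar\gamma(u_1), \ldots, \bar\gamma(u_{t-1})$. Define
\[
p_t = \frac{\bar h_2}{\bar h_3}\, X_{32}, \qquad q_t = \frac{\bar h_1}{\bar h_2}\, X_{21}.
\]
Since $\bar h_1\bar h_2\bar h_3 = (-1)^{t-1}$, we have
\begin{equation}\label{cubes}
\frac{p_t}{q_t} = \frac{X_{32}}{X_{21}} \prod_{i=1}^{t-1}\left(\frac{f(u_i^{-1})}{f(u_i)}\right)^3 .
\end{equation}

\begin{proposition}\label{Asymmetry}
For general $(g_A, g_B)$ the following hold.
\begin{enumerate}
\item $\bar\gamma(u)$ is transverse for all $u \in \Scal$, and $p_tq_t \neq 0$ for all $t$.
\item Both $x$ and $y$ are injective on $\Scal \cap A$ and on $\Scal \cap B$.
\item If $c \neq c'$ and $e \neq e'$ are elements of $\Scal$ in the same factor as $u_t$, then
\[
p_t\big(x(c) - x(c')\big) + q_t\big(y(e) - y(e')\big) \neq 0 .
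\]
\end{enumerate}
\end{proposition}

\begin{proof}
There are finitely many conditions, so it is enough that none of them fails identically. Since $k$ is non-singular, (1) and (2) follow from Lemmas \ref{Veronese} and \ref{Direction} together with (\ref{torsionf}) and (\ref{torsionxy}). Suppose that (3) fails identically. By (\ref{cubes}),
\begin{equation}\label{tie}
\frac{X_{32}}{X_{21}} \prod_{i=1}^{t-1}\left(\frac{f(u_i^{-1})}{f(u_i)}\right)^3 = -\frac{y(e) - y(e')}{x(c) - x(c')}.
\end{equation}

First let $t$ be odd, so that $c, c', e, e' \in A$. Replace $g_A$ by $g_A\diag(\tau^{-1}, \tau^2, \tau^{-1})$. On $A$ this fixes $f$, multiplies $x$ by $\tau^{-3}$ and multiplies $y$ by $\tau^3$. The left side of (\ref{tie}) is unchanged while the right side is multiplied by $\tau^6$, a contradiction.

Now let $t$ be even, so that $c, c', e, e' \in B$. Among $u_1, \ldots, u_{t-1}$ there are $t/2$ syllables in $A$ and $t/2 - 1$ syllables in $B$. Let $\nu(u)$ be the number of occurrences of $u$ in this list.

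The only factor of (\ref{tie}) involving $g_A$ is $\prod_{a \in A \setminus \{1\}} f(a)^{3(\nu(a^{-1}) - \nu(a))}$, so this factor is constant. By Lemma \ref{Veronese}(1), $\nu(a) = \nu(a^{-1})$ for all $a$. As $a \neq a^{-1}$, the number $t/2$ is even.

By Lemma \ref{Direction} and (\ref{torsionxy}), the identity (\ref{tie}) now reads
\[
\prod_{u \in \Scal \cap B} f(u)^{3(\nu(u^{-1}) - \nu(u))} = C\, \frac{f(c)f(c')}{f(e)f(e')}
\]
for a constant $C \neq 0$. By (\ref{torsionf}) and non-singularity, the $f(u)$ with $u \in \Scal \cap B$ are pairwise non-proportional linear forms in $(d_1, d_3)$. Each has exponent $-1$, $0$ or $1$ on the right and an exponent divisible by $3$ on the left. Hence $\nu(u) = \nu(u^{-1})$ for all $u \in \Scal \cap B$, and $t/2 - 1$ is even as well. This is impossible.
\end{proof}

We fix frames $(g_A, g_B)$ as in Proposition \ref{Asymmetry} for the rest of the section.

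\subsection{Rescaling the syllable $b^k$}

The vector $(d_1, d_2, d_3)$ is nonzero and has sum zero. Hence there is a traceless matrix $X'$, diagonal in the same basis as $X$, with $X'_{31} = 1$.

Fix $1 \leq t \leq n$ and $\delta \in \C$, and let $R = \C[z][[\eps]]$. For $\theta \in R$ define $\gamma = \bar\gamma$ on $A$ and
\[
\gamma(b) = \bar\gamma(b)\exp\Big(\frac{\eps^t}{k}(\delta X + \theta X')\Big).
\]
This reduces to $\bar\gamma$ modulo $\eps$, and $\gamma(b^k) = \exp(\eps^t(\delta X + \theta X'))$. Put
\[
W = E\gamma(u_1)E \cdots \gamma(u_{t-1})E, \qquad Z = W^{-1}\gamma(b^k)W .
\]

\begin{lemma}\label{Rescaling}
There is $\theta \in \eps R$ for which $Z \in \SL_3(R)$ and
\[
\bar Z = \begin{pmatrix} 1 & p_t\delta & \kappa z + \frac12 p_tq_t\delta^2 \\ 0 & 1 & q_t\delta \\ 0&0&1 \end{pmatrix}, \qquad \kappa = \bar h_1/\bar h_3 \in \C^\times .
\]
\end{lemma}

\begin{proof}
Treat $\theta$ as an indeterminate at first. By (\ref{chain}) and Lemma \ref{Gauss} over $\C[\theta][[\eps]]$, we have $W = \eps^{-t}LHUP$ with $H = \diag(h_1, \eps^th_2, \eps^{2t}h_3)$. Let $Y = L^{-1}(\delta X + \theta X')L$. Since $\bar L = I$, $X_{31} = 0$ and $X'_{31} = 1$, we have $Y_{31} = \theta + \eps\Psi$ with $\Psi \in \C[\theta][[\eps]]$. By successive approximation, the equation $Y_{31} = \eps^t z$ has a solution $\theta \in \eps R$. For this value, $\bar Y = \delta X$.

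The $(i,j)$-entry of $H^{-1}(\eps^tY)H$ is $\eps^{t(1+j-i)}Y_{ij}h_j/h_i$. So this matrix has entries in $R$, and its reduction is strictly lower triangular, with entries $q_t\delta$, $p_t\delta$ and $\kappa z$ in the positions $(2,1)$, $(3,2)$ and $(3,1)$. The lemma follows from $\bar U = I$ and
\[
Z = PU^{-1}\exp\big(H^{-1}(\eps^tY)H\big)UP. \qedhere
\]
\end{proof}

\begin{lemma}\label{Junction}
Let $c_-, c_+ \in \Scal$ and $K = \gamma(c_-)Z\gamma(c_+)$. Then
\begin{equation}\label{cornerentry}
\bar K_{31} = f(c_-)f(c_+)\Big(\kappa z + \tfrac12 p_tq_t\delta^2 + \big(p_t\, x(c_+) + q_t\, y(c_-)\big)\delta + \omega\Big),
\end{equation}
where $\omega$ does not depend on $z$ or $\delta$. At the value of $z$ for which $\bar K_{31} = 0$, we have
\begin{align*}
\bar K_{21} = 0 &\iff q_t\delta = x(c_-^{-1}) - x(c_+), \\
\bar K_{32} = 0 &\iff p_t\delta = y(c_+^{-1}) - y(c_-).
\end{align*}
\end{lemma}

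\begin{proof}
The last row of $\bar\gamma(c_-)$ is $f(c_-)(1, y(c_-), *)$ and the first column of $\bar\gamma(c_+)$ is $f(c_+)(*, x(c_+), 1)^T$. This gives (\ref{cornerentry}).

Suppose $\bar K_{31} = 0$. Then $\bar K_{21} = 0$ if and only if the vectors
\[
\bar Z\bar\gamma(c_+)\eb_1 = f(c_+)\big(*,\ x(c_+) + q_t\delta,\ 1\big)^T, \qquad \bar\gamma(c_-)^{-1}\eb_1 = f(c_-^{-1})\big(*,\ x(c_-^{-1}),\ 1\big)^T
\]
are proportional. Both are annihilated by $(1, y(c_-), *)$, so their first coordinates are determined by the other two. This proves the first equivalence. For the second, compare the rows
\[
\eb_3^T\bar\gamma(c_-)\bar Z = f(c_-)\big(1,\ y(c_-) + p_t\delta,\ *\big), \qquad \eb_3^T\bar\gamma(c_+)^{-1} = f(c_+^{-1})\big(1,\ y(c_+^{-1}),\ *\big),
\]
both of which annihilate $(*, x(c_+), 1)^T$.
\end{proof}

\subsection{Recovering the order of the syllables}

\begin{proof}[Proof of Theorem \ref{theoremA}]
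Let $w'$ be $\SL_3$-trace equivalent to $w$. By Theorem \ref{theoremC}, after a conjugation $w' = u_0'u_1' \cdots u_{2n-1}'$, where $u_0' = b^k$ and the remaining $u_i'$ are a permutation of the remaining $u_i$. We will show that $w' = w$.

Let $t$ be the largest integer in $\{1, \ldots, n\}$ such that
\[
u_i = u_i' = u_{-i}^{-1} = (u_{-i}')^{-1} \qquad \text{for } 1 \leq i < t .
\]
If $t = n$, the words agree except possibly at the index $n$. They have the same syllables, so $w = w'$. Assume $t < n$, put $N = 2(n-t)$, and use the representation of Lemma \ref{Rescaling} for this $t$. Set
\[
K = \gamma(u_{-t})Z\gamma(u_t), \qquad Q = Q\big(\gamma(u_{t+1}), \ldots, \gamma(u_{2n-t-1})\big),
\]
and define $K', Q'$ in the same way from $w'$. Since $E^2 = I$, in both words the syllables with indices $-(t-1), \ldots, t-1$ and the adjacent factors $E$ multiply to $W^{-1}\gamma(b^k)W = Z$. By (\ref{traceformula}) and (\ref{chain}), trace equivalence gives
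\begin{equation}\label{maineq}
\tr(PKQ) = \tr(PK'Q') \qquad \text{for every } \delta \in \C .
\end{equation}

\textit{Step 1. We have $u_t = u_t'$ and $u_{-t} = u_{-t}'$.} Reduce (\ref{maineq}) modulo $\eps$. The left side becomes $\bar K_{31}\prod_{i=t+1}^{2n-t-1}f(u_i)$. The products $\prod_{i=t}^{2n-t}f(u_i)$ and $\prod_{i=t}^{2n-t}f(u_i')$ are equal and nonzero. Comparing the coefficients of $\delta$ in (\ref{cornerentry}), we obtain
\[
p_t\big(x(u_t) - x(u_t')\big) + q_t\big(y(u_{-t}) - y(u_{-t}')\big) = 0 .
\]
By Proposition \ref{Asymmetry}(3), $u_t = u_t'$ or $u_{-t} = u_{-t}'$. By parts (1) and (2), each of these equalities implies the other.

\textit{Step 2. The choice of $\delta$.} Write $c_\pm = u_{\pm t}$. By Step 1 we have $K = K'$, and the maximality of $t$ gives $c_-c_+ \neq 1$. Put
\[
\delta_1 = \frac{x(c_-^{-1}) - x(c_+)}{q_t}, \qquad \delta_2 = \frac{y(c_+^{-1}) - y(c_-)}{p_t}.
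\]
Proposition \ref{Asymmetry}(3), applied to $(c, c', e, e') = (c_-^{-1}, c_+, c_-, c_+^{-1})$, says that $\delta_1 \neq \delta_2$.

Suppose $w \neq w'$. Let $r$ and $s$ be the least positive integers with $u_{t+r} \neq u_{t+r}'$ and $u_{-t-s} \neq u_{-t-s}'$. Both are smaller than $N$. Choose $\delta = \delta_1$ if $r \leq s$, and $\delta = \delta_2$ if $r > s$.

\textit{Step 3. The choice of $z$.} Let $\xi, \varphi$ be the leading column and row of $Q$, and $\xi', \varphi'$ those of $Q'$. The element $\varphi PK\xi \in \C[z][[\eps]]$ reduces to $\bar K_{31}$, a polynomial of degree one in $z$. By Hensel's lemma it has a zero $z \in \C[[\eps]]$. Substitute this value everywhere. Then $\varphi PK\xi = 0$, so (\ref{rankone}) and (\ref{maineq}) give
\begin{equation}\label{vanishing}
\varphi PK\xi - \varphi' PK\xi' = O(\eps^N).
\end{equation}

On the other hand, Lemma \ref{Discrepancy} applies by Proposition \ref{Asymmetry}(2). Note that $(PK)_{12} = K_{32}$ and $(PK)_{21} = K_{21}$. Hence there are $C_1, C_2 \in \C^\times$ with
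\begin{align*}
\varphi PK\xi - \varphi' PK\xi' &= \varphi PK(\xi - \xi') + (\varphi - \varphi')PK\xi' \\
&= \eps^r\big(C_1\bar K_{32} + O(\eps)\big) + \eps^s\big(C_2\bar K_{21} + O(\eps)\big).
\end{align*}
By Lemma \ref{Junction} and $\delta_1 \neq \delta_2$, we have $\bar K_{21} = 0 \neq \bar K_{32}$ if $r \leq s$, and $\bar K_{32} = 0 \neq \bar K_{21}$ if $r > s$. In either case the difference has order exactly $\min(r,s) < N$ in $\eps$. This contradicts (\ref{vanishing}), so $w = w'$.
\end{proof}

\begin{remark}
Non-singularity is used in two ways. It makes $b^k$ the only syllable that is not transverse for $\bar\gamma$, and it ensures that $\bar\gamma$ still distinguishes the remaining syllables and their inverses. If $b^k$ occurs several times, the trace has several nearby zeros that interact with one another, and Step 3 no longer applies.
\end{remark}

\section{Examples}\label{Section5}

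\subsection{The words of Horowitz}

\begin{proof}[Proof of Theorem \ref{theoremB}]
By induction, the word (\ref{horowitzwords}) is reduced as written, it begins and ends with $a^{\pm 1}$, and its exponents of $b$ have absolute value at most $2m$. Put $u = w_{m-1}^{\epsilon_m}$. Then $w_m = (u^{-1}b^{2m}u)\, b^{2m-1}(u^{-1}b^{2m}u)$ is conjugate to
\[
b^{4m}\, u\, b^{2m-1}\, u^{-1},
\]
which has the form (\ref{normalform}). Apart from $4m$, its exponents of $b$ have absolute value at most $2m-1$. So $4m$ is non-singular, and $w_m$ is rigid by Theorem \ref{theoremA}. The words are pairwise non-conjugate by \cite{Horowitz}. Finally, for $n \geq 3$ the inclusion $\SL(3,\C) \subset \SL(n,\C)$ shows that $\SL_n$-trace equivalence implies $\SL_3$-trace equivalence.
\end{proof}

\subsection{High powers and reverse words}

\begin{corollary}
Let $b$ be a member of a free basis of $F$ and let $u \in F \setminus \langle b \rangle$. Then $b^ku$ is rigid for all but finitely many $k \in \Z$.
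\end{corollary}

\begin{proof}
Write $u = b^iu'b^j$, where $u'$ begins and ends with a syllable in $A$. Then $b^ku$ is conjugate to $b^{k+i+j}u'$, whose first exponent is non-singular when $|k|$ is large.
\end{proof}

\begin{example}
In the free group of rank two, every word is $\SL_2$-trace equivalent to its reverse. Bishop--Leskovec--Reid \cite{BLR} conjecture that a word is never $\SL_3$-trace equivalent to its reverse unless the two are conjugate. Theorem \ref{theoremA} confirms this for all words with a non-singular exponent, such as $b^5aba^2b^2a^3$.
\end{example}

\subsection{Finite quotients}

The reduction argument of \cite[Section 3]{LLM} turns rigidity into a bound on the finite quotients needed to separate conjugacy classes. The exponent in the resulting bound does not depend on the word.

\begin{corollary}
There is a constant $C$, depending only on the rank of $F$, with the following property. Let $w, w'$ be non-conjugate words of length at most $L$, and let $w$ have a non-singular exponent. Then $w$ and $w'$ have different traces under some homomorphism $F \to \SL(3,\F_p)$ with $p \leq CL$. In particular, they are non-conjugate in a quotient of order at most $(CL)^8$.
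\end{corollary}

\begin{proof}
Send each generator to a product of a fixed number of elementary matrices with independent variable entries, enough to parametrize a dense subset of $\SL_3$. By Theorem \ref{theoremA}, the difference of the two traces is a nonzero integer polynomial. For some constant $C_0$, its degree is at most $C_0L$ and its coefficients have absolute value at most $e^{C_0L}$. By Chebyshev's estimates, for a suitable $C$ the product of the primes in $(C_0L, CL]$ exceeds $e^{C_0L}$. So the polynomial is nonzero modulo one of these primes $p$. Its degree is less than $p$, hence it takes a nonzero value on $\F_p$.
\end{proof}

\end{document}
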